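\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}

\title{Tight Bounds for Ex Post Representation in Federated Assemblies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random selection of citizens' assemblies arranged in a directed acyclic graph, where each parent assembly is drawn from the members of its children. Halpern, Procaccia, Shapiro and Talmon proposed that all constituents of an assembly should have the same chance of serving on it, and that each child should receive its proportional share of its parent's seats, both in expectation and (rounded down) in every outcome. They gave algorithms for two classes of hierarchies, and their experiments suggested that the requirements are compatible in general. We show that they are incompatible for every assembly size $n\ge3$, and we determine by how much. On instances of size $s\ge n^3$, equal chances can force a child to fall $\Omega(\min\{n,\log s\})$ seats short of its quota. Conversely, on every graph there is a lottery with exactly equal chances and full expected shares under which no child ever falls more than $O(\log s)$ seats short. This upper bound needs only the assumption on population sizes under which the guarantee in expectation was previously known.
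\end{abstract}

\section{Introduction}

Suppose that several communities each convene an assembly of $n$ randomly chosen members. The communities may overlap: one might be a city, and another the people who care about some issue. Some of them federate, forming an assembly of $n$ people drawn from their own assemblies, and federations may federate in turn. A community can join many federations, so the structure is an arbitrary directed acyclic graph. These are the \emph{federated assemblies} of Halpern, Procaccia, Shapiro and Talmon~\cite{HPST}, who ask for one lottery over all the assemblies with three properties:
\begin{enumerate}
\item \emph{Individual representation}: all people represented by an assembly are equally likely to sit on it.
\item \emph{Ex ante representation}: each child of a federation receives at least its proportional share of the federation's seats in expectation.
\item \emph{Ex post representation}: each child receives at least that share, rounded down, in every outcome.
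\end{enumerate}

The first two properties can be obtained by ranking everybody at random, once per seat, and giving the seat in each assembly to the first of its constituents. The third is harder. Even when a federation has just two disjoint children of equal size, random rankings typically miss the quota by about $\sqrt n$ seats. That federation could fix its seat counts in advance. But a parent of almost the same population must then copy almost all of its choices, while also accommodating other, overlapping children that have made corrections of their own. Whether all three properties can always be achieved was left open in~\cite{HPST}.

\subsection{Our Results}

We first answer the question in the negative. The \emph{size} $s$ of an instance is the number of people plus the number of assemblies.

\begin{theorem}[Informal]
For every $n\ge3$, individual and ex post representation are incompatible. For large $n$ and every $s\ge n^3$, there is an instance of size at most $s$ on which, under any individually representative lottery, some child entitled to $\Omega(\min\{n,\log s\})$ seats receives none.
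\end{theorem}

Our main result is a matching upper bound. Call two people equivalent if they belong to the same communities.

\begin{theorem}[Informal]
If each equivalence class has at least $n$ people, there is a lottery that satisfies individual and ex ante representation exactly, and in every outcome gives every child its quota up to $O(\log s)$ seats.
\end{theorem}

No child can miss its quota by more than $n$ seats, and our hard instances satisfy the assumption on classes. So the optimal worst-case shortfall is $\Theta(\min\{n,\log s\})$ for large $n$ and $s\ge n^3$. There is no restriction on depth, degrees or overlap. The upper bound is an existence theorem: its constant is very large, and we make no claim about running time.

Finally, we show that the impossibility requires finely divided populations. If each class contains at least a $1/\sqrt n$ fraction of all people, then all three properties hold exactly, on any graph.

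\subsection{Related Work}

The closest work is~\cite{HPST}, whose model we use unchanged. It obtains individual and ex ante representation on all graphs when each class has at least $n$ people. It adds ex post representation for \emph{laminar} instances, which are trees with disjoint leaves. For \emph{semi-laminar} instances, which combine a tree of regions with a set of topics, it meets the quotas up to one seat under regularity conditions. For general graphs it gives experimental evidence of feasibility on random instances. We know of no earlier impossibility result or ex post guarantee for general graphs.

The selection of a single assembly under quotas has been studied by Benad\`e, G\"olz and Procaccia~\cite{BGP} and by Flanigan et al.~\cite{FGGHP}. Dependent rounding~\cite{GKPS,BCKM} preserves marginals together with bipartite or bihierarchical constraints. The constraints of a general federation do not have this form.

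We build on several known ideas. The use of one shared ranking per seat, and the passage from class counts to people in Lemma~\ref{lem:counts}, are taken from~\cite{HPST}; the former is also familiar as min-wise sampling~\cite{Broder}. The set systems in our lower bounds are the usual examples of families with no small hitting set. Section~\ref{sec:large} uses systematic sampling~\cite{Madow}. Our main new tool is Lemma~\ref{lem:block}, which shows that a constant number of rankings leave enough unused people to steer one further seat in all assemblies at once.

\section{Model}

There is a finite set $N$ of people and a directed acyclic graph. Each leaf $v$ has a population $N_v\subseteq N$ with $|N_v|\ge n$, and everybody belongs to some leaf. Any other node $f$ is a \emph{federation}, and $N_f$ is the union of the populations of its children. A \emph{class} is a maximal nonempty set of people who belong to the same leaves. We write $s$ for $|N|$ plus the number of nodes.

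\begin{definition}[Assignment]
An assignment consists of sets $A_v\subseteq N_v$ of size $n$ such that, for each federation $f$, the set $A_f$ is contained in the union of the sets $A_c$ over its children $c$. A \emph{lottery} is a distribution over assignments.
\end{definition}

Let $m(i,f)$ be the number of children of $f$ whose population contains $i$. The share of a child $c$ of $f$ is
\[
q_{c,f}=\frac1{|N_f|}\sum_{i\in N_c}\frac1{m(i,f)} .
\]

\begin{definition}[Representation~\cite{HPST}]
A lottery satisfies \emph{individual representation} if $\Prob(i\in A_v)=n/|N_v|$ for all $v$ and $i\in N_v$. It satisfies \emph{ex ante representation} if $\E|A_f\cap A_c|\ge nq_{c,f}$ for every edge $(f,c)$. It has \emph{shortfall} at most $\Delta$ if
\[
|A_f\cap A_c|\ge\lfloor nq_{c,f}\rfloor-\Delta
\]
for every edge and every outcome. \emph{Ex post representation} is the case $\Delta=0$.
\end{definition}

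Order the children of each federation $f$ by nonincreasing population. The \emph{owner} of $i\in N_f$ is the first child containing $i$, and the \emph{part} $P_{c,f}$ is the set of people owned by $c$. The parts partition $N_f$, and each is a union of classes. People in $N_c\setminus P_{c,f}$ belong to at least two children, so
\begin{equation}\label{eq:share}
q_{c,f}\le\frac{|P_{c,f}|+\frac12|N_c\setminus P_{c,f}|}{|N_f|}.
\end{equation}

It is enough to decide how many seats each class receives.

\begin{lemma}\label{lem:counts}
Let $r_v(C)\in\{0,\dots,|C|\}$, for nodes $v$ and classes $C\subseteq N_v$, be random integers with $\sum_Cr_v(C)=n$ and $\E r_v(C)=n|C|/|N_v|$. Suppose that $r_f(C)\le r_c(C)$ whenever $C\subseteq P_{c,f}$. Then there is an individually representative lottery with
\[
|A_f\cap A_c|=\sum_{C\subseteq N_c}\min\{r_f(C),r_c(C)\}.
\]
\end{lemma}
\begin{proof}
Order each class $C$ uniformly at random, independently of the counts, and put its first $r_v(C)$ members in $A_v$. Every member of $A_f$ then sits in her owner's assembly. A person in $C$ lies in $A_v$ with probability $\E r_v(C)/|C|=n/|N_v|$.
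\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our instances are built from a family $\mathcal S$ of subsets of $N$. There is one leaf $u$ with $N_u=N$. For each $S\in\mathcal S$ there is a leaf $c_S$ with population $S$, and a federation $f_S$ with children $u$ and $c_S$. The share of $c_S$ is $|S|/(2|N|)$. The people will be divided into \emph{districts} of size $n$, and each $S$ will be a union of districts, so every class has at least $n$ people.

\begin{claim}\label{clm:copy}
In every outcome of an individually representative lottery, $A_u\cap S=\emptyset$ implies $A_{f_S}\cap A_{c_S}=\emptyset$.
\end{claim}
\begin{proof}
A person $i\notin S$ can lie in $A_{f_S}$ only if she lies in $A_u$. Both events have probability $n/|N|$, so they coincide. If $A_u$ avoids $S$, its members therefore fill all $n$ seats of $f_S$.
\end{proof}

\begin{theorem}\label{thm:impossible}
For every $n\ge3$ there is an instance on which every individually representative lottery has shortfall at least $\lfloor(n-1)/2\rfloor\ge1$.
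\end{theorem}
\begin{proof}
Take $n^2$ districts, and let $\mathcal S$ consist of all unions of $n^2-n$ of them. Each $c_S$ has $nq_{c_S,f_S}=(n-1)/2$. The assembly $A_u$ meets at most $n$ districts, so it avoids some $S\in\mathcal S$. By Claim~\ref{clm:copy}, this child receives no seat.
\end{proof}

That instance has exponentially many nodes. A smaller family gives the dependence on $s$.

\begin{theorem}\label{thm:lower}
For $1\le t\le n$ there is an instance of size at most $4n^2+2n4^t+1$ on which, in every outcome of every individually representative lottery, some child with $nq_{c,f}\ge t/8$ receives no seat.
\end{theorem}
\begin{proof}
Take $h=\lceil n/t\rceil\le2n/t$ regions, each with $2t$ districts. Let $\mathcal S$ consist of all unions of $t$ districts from a single region. There are $2thn\le4n^2$ people and $1+2h\binom{2t}{t}$ nodes, and $nq_{c_S,f_S}=n/(4h)\ge t/8$. Some region contains at most $n/h\le t$ members of $A_u$, so $A_u$ avoids $t$ of its districts. Apply Claim~\ref{clm:copy}.
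\end{proof}

For large $n$ and $s\ge n^3$, take $t=\min\{n,\lfloor\frac14\log_2s\rfloor\}$. The instance has size at most $s$ and forces shortfall $\Omega(\min\{n,\log s\})$.

\section{A Lottery with Logarithmic Shortfall}\label{sec:upper}

We fill the seats in blocks of constant size, and for now allow a person to hold several seats. The construction has three steps.
\begin{enumerate}
\item In each block, all seats but one are filled by shared random rankings. We show that the distribution of the remaining seat can be prescribed, within limits, at all nodes simultaneously.
\item We arrange the blocks in phases of geometrically decreasing length. Each phase uses its prescribed seats to cancel the errors of the previous phase.
\item We discard the rare outcomes in which this fails. This slightly biases the marginals, and we remove the bias by mixing runs aimed at slightly different targets.
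\end{enumerate}

\begin{theorem}\label{thm:main}
If every class has at least $n$ people, there is a lottery that satisfies individual and ex ante representation and has shortfall $O(\log s)$. The implied constant is absolute.
\end{theorem}

For a multiset $M_v$ on $N_v$, let $M_v(i)$ be the multiplicity of $i$, and let $M_v(S)=\sum_{i\in S}M_v(i)$. A family $M=(M_v)$ of multisets of equal size is \emph{nested} if $M_f(i)\le M_c(i)$ whenever $i\in P_{c,f}$. Sums of nested families are nested.

A \emph{ranking} is a uniformly random order of $N$. We write $v[t]$ for the first member of $N_v$ in ranking $t$. For a child $c$ of $f$,
\begin{equation}\label{eq:top}
f[t]\in N_c\quad\Longrightarrow\quad c[t]=f[t].
\end{equation}
Thus one ranking gives a nested family of size one.

The \emph{gap} of an edge is $z_{c,f}=1-|N_c|/|N_f|$. Across a small gap the parent has little freedom to differ from the child. The next definition takes this into account.

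\begin{definition}[Profile]
A profile $e$ consists of functions $e_v:N_v\to\mathbb R$, each summing to zero, with $e_f=e_c$ on $P_{c,f}$ whenever $z_{c,f}=0$. Profiles form a vector space. The norm $\|e\|$ is the least $\eta$ such that
\[
|e_v(i)|\le\eta\quad(i\in N_v),\qquad |e_f(i)-e_c(i)|\le\eta z_{c,f}\quad(i\in P_{c,f})
\]
for all nodes $v$ and edges $(f,c)$.
\end{definition}

Throughout, $L=10^5$, $F=L^2$ and $b=2F+1$.

\subsection{Constructing a Block}

\begin{lemma}\label{lem:block}
Let $\|e\|\le1/40$. There are $2F$ independent rankings and, on the same probability space, people $O_v\in N_v$ with
\[
\Prob(O_v=i)=p_v(i):=\frac{1+e_v(i)}{|N_v|},
\]
such that the multisets $\{v[1],\dots,v[2F],O_v\}$ are always nested.
\end{lemma}

We call such a family a \emph{block with profile $e$}. The following reduction is proved in Appendix~\ref{app:binary}, by merging the children of a federation one at a time.

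\begin{claim}\label{clm:binary}
It suffices to prove Lemma~\ref{lem:block} when every federation has at most two children, under the weaker hypothesis $\|e\|\le1/10$.
\end{claim}

Assume these conditions for the rest of this subsection. For an edge $(f,c)$ with gap $z$, put
\[
\rho=1-z,\qquad y=\min\{Lz,10\},\qquad \alpha=\rho y/F .
\]
The edge is \emph{short} if $Lz<10$, and \emph{long} otherwise. It is \emph{closed} if it is long and leads to the second child. All other edges are \emph{open}. The first child contains at least half of $N_f$, so every open edge has $\rho\ge1/2$. For $i\in P_{c,f}$ we have $|N_c|(p_c(i)-p_f(i))=z(1+e_f(i))+e_c(i)-e_f(i)$, and hence
\begin{equation}\label{eq:compare}
0\le p_c(i)-p_f(i)\le1.2\,z/|N_c| .
\end{equation}

We work from the leaves upward. Each leaf $v$ draws $O_v$ from $p_v$ independently. For each edge $(f,c)$ and each ranking $t$ with $f[t]\notin N_c$, toss an independent coin with success probability $\alpha/z\le\rho/L$. On success, the edge \emph{fires} in ranking $t$ and \emph{offers} the person $c[t]$. A person $i\in P_{c,f}$ is a \emph{candidate} of $f$ if either
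\begin{itemize}
\item the edge $(f,c)$ offers $i$ in some ranking, or
\item the edge is open, it fires in none of the rankings $1,\dots,F$, and $O_c=i$.
\end{itemize}
We will draw $O_f$ from the set $\X_f$ of candidates, using only $\X_f$ and fresh randomness. Any such choice is nested. Indeed, \eqref{eq:top} accounts for the seats $f[t]$, and a candidate uses either the seat $O_c$ or a seat $c[t]$ that $f[t]$ does not use.

The \emph{data} of $c$ are the rankings restricted to $N_c$, together with all coins and fresh randomness used at $c$ and its descendants. They determine $O_c$ and every $c[t]$. Whether $f[t]\in N_c$ is independent of the order within $N_c$. So the edge $(f,c)$ fires in each ranking with probability $\alpha$, independently of the other rankings and of the data of $c$. In a given ranking it offers a given member of $N_c$ with probability $y/(F|N_f|)$. The two edges of $f$ never fire in the same ranking.

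We use the following form of Hall's theorem (see~\cite{Strassen}). If $\X$ is a random subset of a finite set and $p$ is a distribution on that set, then one can draw an element of $\X$ with law $p$ if and only if $\Prob(\X\cap T\ne\emptyset)\ge p(T)$ for every subset $T$.

Suppose the construction has succeeded below $f$. We verify Hall's condition at $f$ using two claims. The first says that a short edge supplies a surplus.

\begin{claim}\label{clm:surplus}
Let $(f,c)$ be short with gap $z>0$. Let $T\subseteq P_{c,f}$ and $\sigma=|T|/|N_c|$. Then
\[
\Prob(\X_f\cap T\neq\emptyset)\ge p_c(T)+\frac{Lz}{44}\,\sigma(1-\sigma).
\]
\end{claim}
\begin{proof}
Put $\bar\sigma=1-\sigma$ and $w=1-(1-\alpha)^F$. Since $F\alpha\le10$, we have $w\ge F\alpha/11\ge Lz/22$. Let $G$ be the first person offered by the edge in rankings $1,\dots,F$, or $O_c$ if there is none. If $G\in T$, then $G$ is a candidate. As $e_c$ sums to zero, $|p_c(T)-\sigma|\le0.1\min\{\sigma,\bar\sigma\}\le0.2\sigma\bar\sigma$. Therefore
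\[
\Prob(G\in T)=(1-w)p_c(T)+w\sigma\ge p_c(T)-0.2\,w\sigma\bar\sigma .
\]
Also $\Prob(G\in T)\le1.1\sigma$ and $0.9\bar\sigma\le\Prob(G\notin T)\le1.1\bar\sigma$.

For $t>F$, let $w\lambda_t$ be the probability that $t$ is the first ranking after $F$ in which the edge fires. Then $\sum_t\lambda_t=1$ and $\lambda_t\le\alpha/w\le11/F$. The variable $V=\sum_{t>F}\lambda_t\mathbf 1[c[t]\in T]$ has mean $\sigma$ and variance at most $11\sigma\bar\sigma/F$. These later firings are independent of $G$ and the data of $c$ taken together. By Cauchy--Schwarz, the probability that $G\notin T$ while the first later offer lies in $T$ is
\[
w\,\E\big[\mathbf 1[G\notin T]\,V\big]\ge w\Big(0.9\sigma\bar\sigma-1.1\sigma\bar\sigma\sqrt{11/F}\Big)\ge0.8\,w\sigma\bar\sigma .
\]
Adding the probabilities of these two disjoint events proves the claim.
\end{proof}

The second claim limits the competition between the two children, which may share many descendants.

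\begin{claim}\label{clm:pairs}
For distinct $i,i'\in N_f$, we have $\Prob(i,i'\in\X_f)\le700/|N_f|^2$.
\end{claim}

The proof is in Appendix~\ref{app:pairs}. The idea is to trace each candidate back to the edge that offered her. She must have survived every edge since then, which is unlikely once the population has grown by much more than a factor $1+1/L$. So only recent offers matter, however deep the graph is.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $c$ be the first child of $f$, with gap $z$. If $z=0$, take $O_f=O_c$. Otherwise there is a second child $c'$, whose gap is at least $z$ and whose part $Z=N_f\setminus N_c$ has size $z|N_f|$. Fix $T\subseteq N_f$ and put $\tau=|T|/|N_f|$. We will use that $1-e^{-20x}\ge1.1x$ for $0\le x\le1/2$.

\emph{Case 1: $(f,c)$ is long.} Both edges are then long, so each ranking independently offers a candidate in $T$ with probability $10\tau/F$. If $\tau\le1/2$, there is such an offer with probability at least $1-e^{-20\tau}\ge p_f(T)$.

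Suppose $\tau>1/2$ and $\X_f\cap T=\emptyset$. One possibility is that $(f,c)$ fires in none of the first $F$ rankings and $O_c\notin T$. Otherwise one of those rankings offers a candidate outside $T$, and no other ranking offers one in $T$. Since $F\alpha\ge5$ and $p_c(N_c\setminus T)\le2.2(1-\tau)$,
\[
\Prob(\X_f\cap T=\emptyset)\le(1-\tau)\Big(2.2e^{-5}+10(1-5/F)^{2F-1}\Big)\le0.9(1-\tau)\le1-p_f(T).
\]

\emph{Case 2: $(f,c)$ is short.} Put $T_1=T\cap N_c$, $T_2=T\cap Z$ and $\sigma=|T_1|/|N_c|$. If $\sigma>1/2$, then Claim~\ref{clm:surplus} and \eqref{eq:compare} give
\[
\Prob(\X_f\cap T=\emptyset)\le p_c(N_c\setminus T)-\frac{Lz}{88}(1-\sigma)\le p_f(N_c\setminus T)\le1-p_f(T).
\]
If $\sigma\le1/2$, they show that $\X_f$ meets $T_1$ with probability at least $p_f(T_1)+Lz\sigma/88$. It meets $T_2$ with probability at least $p_f(T_2)$. When $(f,c')$ is short, this follows from the same two facts. When it is long, its offers alone succeed with probability at least $1-e^{-20|T_2|/|N_f|}\ge p_f(T_2)$. By Claim~\ref{clm:pairs}, $\X_f$ meets both sets with probability at most
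\[
700\,|T_1||Z|/|N_f|^2\le700\,\sigma z\le Lz\sigma/88 .
\]
Inclusion--exclusion now gives Hall's condition.
\end{proof}

\subsection{Meeting the Quotas}

Call a child \emph{dominant} if its gap is less than $1/4$. The \emph{cells} of $f$ are the nonempty parts of its non-dominant children, together with the union of the parts of its dominant children, if it has any. We first show that the cells of all federations can be steered independently.

\begin{lemma}\label{lem:steer}
Suppose we are given a number $g_f(W)$ for each federation $f$ and cell $W$, with $\sum_W|W|g_f(W)=0$ for each $f$. There is a profile $e=\Phi(g)$, linear in $g$, such that $e_f$ has average $g_f(W)$ on each cell $W$ and $\|e\|\le8\max_{f,W}|g_f(W)|$.
\end{lemma}
\begin{proof}
Let $\eta=\max|g_f(W)|$. Set $e_v=0$ at the leaves and work upward, maintaining $|e_v|\le\eta$. On the part $W$ of a non-dominant child $c$, set $e_f=g_f(W)$. There $|e_f-e_c|\le2\eta\le8\eta z_{c,f}$.

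On the part of a dominant child $c$, set $e_f=(1-4z_{c,f})e_c$. If the first child $c_1$ is dominant, with gap $z$, also add a constant $\kappa$ on $N_{c_1}$ to make $e_f$ sum to zero. Since $e_{c_1}$ sums to zero and $|e_f|\le\eta$ outside $N_{c_1}$, we have $|\kappa|\le\eta z/(1-z)\le\frac43\eta z$. So $|e_f|\le\eta$ and $|e_f-e_c|\le8\eta z_{c,f}$ on the dominant parts too. The average on their union is correct because the total is zero.
\end{proof}

If $n<b$, then $n$ independent rankings and Lemma~\ref{lem:counts} prove Theorem~\ref{thm:main}: ex ante representation follows from \eqref{eq:top}, and the shortfall is less than $b$. So assume $B=\lfloor n/b\rfloor\ge1$. We use $B$ blocks, and fill the other $n-bB<b$ seats with further independent rankings.

Phase $r$ consists of $B_r=\lceil(B-B_1-\dots-B_{r-1})/2\rceil$ blocks, and phases continue until no blocks remain. The last phase has one block, and
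\begin{equation}\label{eq:phases}
B_{r+1}\le B_r\le3B_{r+1}\quad\text{for consecutive phases},\qquad\sum_{r'\ge r}B_{r'}\le2B_r .
\end{equation}
Let $K=K_0\log s$, where $K_0$ is a sufficiently large absolute constant.

Fix a federation $f$, which we omit from the notation. The \emph{nominal count} of $H\subseteq N_f$ in phase $r$ is $\mu_r(H)=bB_r|H|/|N_f|$. List the cells $W_1,W_2,\dots$ by nonincreasing size, and define the \emph{tails} $S_j=W_j\cup W_{j+1}\cup\cdots$. Let $J_r$ be the largest $j$ such that either $j=1$, or both $\mu_r(W_{j-1})\ge K$ and $\mu_r(S_j)\ge K$. The \emph{groups} of phase $r$ are
\[
W_1,\ \dots,\ W_{J_r-1},\ S_{J_r}.
\]
They partition $N_f$, and the partition coarsens as $r$ grows. If there are at least two groups, each has nominal count at least $K$.

The \emph{noise} $\nu_r(H)$ is the number of seats of $f$ that $H$ receives in phase $r$, minus the expectation of that number given the earlier phases. It is additive in $H$, and $\nu_r(N_f)=0$.

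\paragraph{The procedure.} The input is a profile $\zeta$ with $\|\zeta\|\le1/(80n)$, whose purpose will appear in Section~\ref{sec:exact}. Put $\psi^1=0$. For $r\ge2$, put $\psi^r=\Phi(g)$, where for each cell $W$ inside a group $H$ of phase $r$,
\[
g_f(W)=-\frac{|N_f|}{B_r|H|}\,\nu_{r-1}(H).
\]
Given the earlier phases, draw the $B_r$ blocks of phase $r$ independently. Use profile $\zeta+\psi^r$ if $\|\psi^r\|\le1/80$, and profile $\zeta$ otherwise. The output is a nested family $M$ of size $n$.

Put $\gamma=1/(1920b)$. The next claim follows from standard tail bounds; see Appendix~\ref{app:tails}.

\begin{claim}\label{clm:good}
With probability at least $1-s^{-20}$, the following hold for every federation $f$ and phase $r$.
\begin{enumerate}
\item[(a)] Every cell or tail $H$ has $|\nu_r(H)|\le\gamma\max\{\mu_r(H),K\}$.
\item[(b)] Every tail $H$ receives at most $4\mu_r(H)+K$ seats in phases $r,r+1,\dots$ together.
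\item[(c)] For every child $c$ and $H\in\{N_c,\ N_c\setminus P_{c,f}\}$, at least $\frac34n|H|/|N_f|-K$ of all the rankings $t$ have $f[t]\in H$.
\end{enumerate}
\end{claim}

Call a run \emph{good} if (a)--(c) hold.

\begin{lemma}\label{lem:cells}
In a good run, $\|\psi^r\|\le1/80$ for all $r$, and $M_f(W)\ge n|W|/|N_f|-10K$ for every cell $W$ of every federation $f$.
\end{lemma}
\begin{proof}
If phase $r\ge2$ has one group, then $g_f=0$. Otherwise, (a) and \eqref{eq:phases} give
\[
|g_f(W)|=\frac{b\,|\nu_{r-1}(H)|}{\mu_r(H)}\le3b\gamma=\frac1{640}.
\]
The first assertion follows from Lemma~\ref{lem:steer}.

Thus $\psi^r$ is always applied, and it changes the expected count of each group $H$ of phase $r$ by exactly $-\nu_{r-1}(H)$. Let $\Delta_r(H)$ be the actual minus the nominal count of $H$ over phases $1,\dots,r$, with $\Delta_0=0$. The profile $\zeta$ contributes at most $B\|\zeta\|\le1$ in total. Since the partitions coarsen, the noise telescopes:
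\begin{equation}\label{eq:telescope}
|\Delta_r(H)-\nu_r(H)|\le1\qquad\text{if $H$ is a union of groups of phase $r$.}
\end{equation}

Let $W=W_j$, and let $r$ be the last phase with $\mu_r(W)\ge K$, or $r=0$ if there is none. The seats after phase $r$, including those outside the blocks, contribute less than $2K+b\le3K$ to $n|W|/|N_f|$. So it suffices to show $\Delta_r(W)\ge-7K$, and we may assume $r\ge1$. As $K>b$, phase $r$ is not the last. Hence $\mu_r(W)<3K$. Also $J_r\ge j$.

If $J_r>j$, then $W$ is a group, and (a) and \eqref{eq:telescope} give $\Delta_r(W)\ge-K$.

If $J_r=j$, then $\mu_r(S_{j+1})<K$. So $\mu_r(S_j)<4K$, and in the same way $\Delta_r(S_j)\ge-K$. Let $r'<r$ be the last phase with $\mu_{r'}(S_{j+1})\ge K$, or $r'=0$ if there is none. If $r'\ge1$, then $J_{r'}\ge j+1$ and $\mu_{r'}(S_{j+1})<3K$. So in either case $\Delta_{r'}(S_{j+1})\le K$. By (b), $S_{j+1}$ receives at most $5K$ seats in the phases after $r'$. Hence $\Delta_r(S_{j+1})\le6K$, and $\Delta_r(W)=\Delta_r(S_j)-\Delta_r(S_{j+1})\ge-7K$.
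\end{proof}

\begin{lemma}\label{lem:quota}
In a good run, every edge $(f,c)$ satisfies
\begin{equation}\label{eq:quota}
\sum_{i\in N_c}\min\{M_f(i),M_c(i)\}\ge nq_{c,f}-11K .
\end{equation}
\end{lemma}
\begin{proof}
Suppose $c$ is non-dominant, or is the only dominant child. Then $P_{c,f}$ is empty or a cell. By nestedness and Lemma~\ref{lem:cells}, it contributes at least $n|P_{c,f}|/|N_f|-10K$ to the sum. By \eqref{eq:top} and (c), the rest of $N_c$ contributes at least $\frac34n|N_c\setminus P_{c,f}|/|N_f|-K$. Now apply \eqref{eq:share}.

Otherwise $c$ shares at least $|N_c|-|N_f|/4\ge\frac23|N_c|$ people with another dominant child. Then $q_{c,f}\le\frac23|N_c|/|N_f|$, and the result follows from \eqref{eq:top} and (c) with $H=N_c$.
\end{proof}

\subsection{Making the Marginals Exact}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a nested family $M$ of size $n$, define $D_v(i)=|N_v|M_v(i)-n$. This is a profile, since nestedness forces $M_f=M_c$ when the first child $c$ has gap zero. Nonzero gaps are at least $1/|N|$, so $\|D\|\le n|N|^2\le s^3$.

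Call a distribution over nested families of size $n$ \emph{admissible} if all its outcomes satisfy \eqref{eq:quota} and, for every edge,
\begin{equation}\label{eq:overlap}
\E\sum_{i\in N_c\setminus P_{c,f}}\min\{M_f(i),M_c(i)\}\ge\frac{n\,|N_c\setminus P_{c,f}|}{2|N_f|}.
\end{equation}
The values of $\E D$ over admissible distributions form a compact convex set $\mathcal K$. We show that $0\in\mathcal K$.

Run the procedure with input $\zeta$ and condition on a good run. The resulting distribution is admissible. Indeed, Lemma~\ref{lem:quota} gives \eqref{eq:quota}. Before conditioning, the $n-B\ge0.9n$ rankings make the left side of \eqref{eq:overlap} at least $0.9n|N_c\setminus P_{c,f}|/|N_f|$. Conditioning lowers it by at most $ns^{-20}\le0.4n/s$, which preserves \eqref{eq:overlap} whenever its right side is nonzero.

Before conditioning we also have
\[
\E D=B\zeta+\sum_rB_r\,\E\Big[\psi^r\,\mathbf 1\big[\|\psi^r\|\le1/80\big]\Big].
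\]
Each $\psi^r$ is a fixed linear function of the preceding noise, so $\E\psi^r=0$. Always $\|\psi^r\|\le8n|N|\le8s^2$, and the indicator equals $1$ in good runs. So the sum has norm at most $8s^{-17}$. Conditioning moves $\E D$ by at most $2s^{-17}$.

Let $\theta=B/(80n)\ge1/(80s)$. We have shown that every profile of norm at most $\theta$ is within $10s^{-17}<\theta$ of $\mathcal K$. If $0\notin\mathcal K$, some linear functional $\lambda$ of dual norm $1$ is negative on $\mathcal K$. A profile $x$ with $\|x\|=\lambda(x)=\theta$ then has distance at least $\theta$ from $\mathcal K$, a contradiction.

So some admissible distribution has $\E M_v(i)=n/|N_v|$ for all $v$ and $i\in N_v$. Apply Lemma~\ref{lem:counts} with $r_v(C)=M_v(C)\le n\le|C|$. The resulting lottery is individually representative, and
\[
|A_f\cap A_c|\ge\sum_{i\in N_c}\min\{M_f(i),M_c(i)\}.
\]
By \eqref{eq:quota}, its shortfall is at most $11K$. The part $P_{c,f}$ contributes $n|P_{c,f}|/|N_f|$ to the expectation of this sum, so \eqref{eq:overlap} and \eqref{eq:share} give ex ante representation.
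\end{proof}

\section{Exact Quotas When Classes Are Large}\label{sec:large}

The lower bounds use so many classes that an assembly must miss some of them. When classes are large, direct rounding meets every requirement.

\begin{theorem}\label{thm:large}
If every class has at least $|N|/\sqrt n$ people, there is a lottery that satisfies individual, ex ante and ex post representation.
\end{theorem}
\begin{proof}
For $C\subseteq N_v$, put $x_v(C)=n|C|/|N_v|$, so that $1\le x_v(C)\le|C|$. Work upward. If the first child of $v$ has gap zero, copy its counts. Otherwise, lay out intervals of lengths $x_v(C)$ along $[0,n)$, keeping each part contiguous. Let $r_v(C)$ be the number of points of $U+\mathbb Z$ in the interval of $C$, where $U$ is uniform in $[0,1)$. In both cases, the count of each class and of each part is an unbiased rounding of its target to an adjacent integer.

If $z_{c,f}>0$, then $N_f\setminus N_c$ contains a class. So for $C\subseteq N_c$,
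\[
x_c(C)-x_f(C)=\frac{n\,|C|\,|N_f\setminus N_c|}{|N_c||N_f|}\ge1,
\]
which gives $r_f(C)\le r_c(C)$. Hence Lemma~\ref{lem:counts} applies. The part $P_{c,f}$ contributes at least $\lfloor n|P_{c,f}|/|N_f|\rfloor$ to $|A_f\cap A_c|$, and exactly $n|P_{c,f}|/|N_f|$ in expectation. Each other class $C\subseteq N_c$ contributes at least the integer $\lfloor x_f(C)\rfloor\ge x_f(C)/2$. Both guarantees now follow from \eqref{eq:share}.
\end{proof}

\section{Conclusion/Open Problems}

Equal chances for individuals and guaranteed quotas for communities cannot always be reconciled in a federation. With classes of at least $n$ people, the worst-case conflict is logarithmic in the size of the instance.

Several questions remain. Our constant is far too large for real assemblies, and an efficient sampler with a small constant would be useful. We use the assumption on classes only to turn repeated seats into distinct people, and we do not know whether Theorem~\ref{thm:main} holds without it. Finally, the proof of Theorem~\ref{thm:impossible} still forces a positive shortfall with $3n$ districts and all unions of $2n$ of them. So the smallest class fraction that guarantees exact quotas lies between $1/(3n)$ and $1/\sqrt n$, and it would be interesting to locate it.

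\appendix
\section{Deferred Proofs from Section~\ref{sec:upper}}

\subsection{Proof of Claim~\ref{clm:binary}}\label{app:binary}

Let $f$ have children $c_1,\dots,c_d$, in order, with $d\ge3$. Put $f_1=c_1$. For $2\le j\le d$, let $f_j$ be a federation with first child $f_{j-1}$ and second child $c_j$, and identify $f_d$ with $f$. The part of $c_j$ in $f_j$ is $P_{c_j,f}$. So a nested family on the new graph restricts to a nested family on the old one. It remains to extend a profile of norm $\eta$ to a profile of norm at most $4\eta$.

Write $m_j=|N_{f_j}|$. For $i\in P_{c,f}$, write $e_f(i)-e_c(i)=z_{c,f}\,\xi(i)$ with $|\xi(i)|\le\eta$. If also $i\in N_{f_j}$, define
\[
\tilde e_j(i)=e_c(i)+\big(1-|N_c|/m_j\big)\,\xi(i).
\]
This lies between $e_c(i)$ and $e_f(i)$, so $|\tilde e_j|\le\eta$. Let $a_j$ be the average of $\tilde e_j$ on $N_{f_j}$, and set $e_{f_j}=\tilde e_j-a_j$. This agrees with the given profile for $j=1$ and $j=d$. It sums to zero and is bounded by $2\eta$.

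The edge $(f_j,f_{j-1})$ has gap $z=1-m_{j-1}/m_j$. On $N_{f_{j-1}}$ we have $|\tilde e_j-\tilde e_{j-1}|\le z\eta$. The new people form a fraction $z$ of $N_{f_j}$, so $|a_j-a_{j-1}|\le3z\eta$. Hence $|e_{f_j}-e_{f_{j-1}}|\le4z\eta$.

The edge $(f_j,c_j)$ has gap $z'=1-|N_{c_j}|/m_j$, and $|\tilde e_j-e_{c_j}|\le z'\eta$ on its part. Put $z''=1-|N_{c_1}|/m_j\le z'$. On $N_{c_1}$, the function $\tilde e_j$ is within $z''\eta$ of $e_{c_1}$, which sums to zero. The other people form a fraction $z''$ of $N_{f_j}$. So $|a_j|\le2z''\eta$, and $|e_{f_j}-e_{c_j}|\le3z'\eta$ on the part of $c_j$. \qed

\subsection{Proof of Claim~\ref{clm:pairs}}\label{app:pairs}

\paragraph{The path of a person.} Put $v_0=f$, and let $v_{j+1}$ be the owner of $i$ at $v_j$. Stop on reaching a leaf or after crossing a closed edge. Number the edges $0,\dots,k-1$, let their parameters be $z_j,\rho_j,y_j,\alpha_j$, and put $m_j=|N_{v_j}|$. For $0\le j\le k$, define
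\[
u_j=\prod_{l<j}(1-\alpha_l)^{(F-2)/2},\qquad d_j=u_j\,m_0/m_j,
\]
except that $u_k=d_k=0$ if the last edge is closed. Primes denote the same objects for $i'$.

An open edge has $z_j\le1/2$ and $z_j\le y_j/20$. Therefore $1/\rho_j\le e^{1.4z_j}\le e^{0.07y_j}$, while $(1-\alpha_j)^{(F-2)/2}\le e^{-0.24y_j}$. So $d_{j+1}\le e^{-0.15y_j}d_j$, and this also holds for a closed edge. Since $y\le13(1-e^{-0.15y})$ on $[0,10]$, telescoping gives
\begin{equation}\label{eq:decay}
\sum_{j<k}y_jd_j+13d_k\le13 .
\end{equation}

\paragraph{Origins.} An \emph{origin of level $j<k$} for $i$ is an event of the form ``edge $j$ offers $i$ in ranking $t$''. If the last edge is open, the event $O_{v_k}=i$ is also an origin, of level $k$. Unwinding the definition of a candidate shows the following. If $i\in\X_f$, then an origin of some level $j$ occurs, and none of the edges $0,\dots,j-1$ fires in any of the first $F$ rankings.

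Within one ranking the edges of a path fire independently, because each firing is independent of the data of the child. Fix origins $E$ for $i$ and $E'$ for $i'$, of levels $j$ and $j'$. At least $F-2$ of the first $F$ rankings are involved in neither. These rankings and their coins are independent of $E\cap E'$. The probability that the required edges of both paths stay silent in them is at most $\min\{u_j,u'_{j'}\}^2\le u_ju'_{j'}$. Hence
\begin{equation}\label{eq:origins}
\Prob(i,i'\in\X_f)\le\sum_{E,E'}\Prob(E\cap E')\,u_ju'_{j'} .
\end{equation}

\paragraph{Origins that do not share a ranking.} Such origins are independent, unless they concern the draw of the same leaf, in which case they are disjoint. By \eqref{eq:decay},
\[
\sum_E\Prob(E)\,u_j\le\sum_{j<k}2F\,\frac{y_j}{Fm_j}\,u_j+\frac{1.1\,u_k}{m_k}\le\frac{26}{m_0}.
\]
So these pairs contribute at most $676/m_0^2$ to \eqref{eq:origins}.

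\paragraph{Origins in the same ranking.} For any sets $Q\ni i$ and $Q'\ni i'$,
\begin{equation}\label{eq:twofirst}
\Prob(i\text{ is first in }Q\text{ and }i'\text{ is first in }Q')\le\frac1{|Q\cup Q'|}\Big(\frac1{|Q|}+\frac1{|Q'|}\Big)\le\frac2{|Q||Q'|},
\end{equation}
since one of $i,i'$ must be first in $Q\cup Q'$.

Fix a ranking $t$. Let $I_j$ be the indicator of $v_j[t]=i$, which is nondecreasing in $j$. Edge $j$ offers $i$ exactly when $I_{j+1}-I_j=1$ and its coin succeeds, and the coin succeeds with probability at most $\rho_j/L$. One edge cannot offer both people in the same ranking, and distinct edges have independent coins.

Put $\omega_j=\rho_ju_j$ for $j<k$, and $\omega_k=0$. This sequence is nonincreasing, since $d_{j+1}\le d_j$ gives $\omega_{j+1}\le u_{j+1}\le\rho_ju_j$. Summation by parts gives
\[
\sum_{j<k}(I_{j+1}-I_j)\,\omega_j\le\sum_{j<k}(\omega_j-\omega_{j+1})\,I_{j+1}.
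\]
By \eqref{eq:twofirst}, ranking $t$ therefore contributes at most $2\Sigma\Sigma'/L^2$ to \eqref{eq:origins}, where
\[
\Sigma=\sum_{j<k}\frac{\omega_j-\omega_{j+1}}{m_{j+1}}=\frac1{m_0}\Big(1+\sum_{j=1}^{k-1}z_jd_j\Big)\le\frac{2.3}{m_0}.
\]
The last step uses $z_j\le y_j/10$ and \eqref{eq:decay}. There are $2L^2$ rankings, so together they contribute less than $22/m_0^2$. The total in \eqref{eq:origins} is less than $700/m_0^2$. \qed

\subsection{Proof of Claim~\ref{clm:good}}\label{app:tails}

Given the earlier phases, the count of $H$ in phase $r$ is a sum of independent variables in $[0,b]$, with mean at most $1.1\mu_r(H)$. By Bernstein's inequality, each statement in (a) fails with probability at most $2\exp(-\gamma^2K/(5b))$.

For (b), let $X_r$ be this count. The inequality $e^x\le1+(e-1)x$ on $[0,1]$ shows that, given the earlier phases, $e^{X_r/b}$ has expectation at most $e^{2\mu_r(H)/b}$. Iterating and using \eqref{eq:phases} gives $\E\exp(\sum_{r'\ge r}X_{r'}/b)\le e^{4\mu_r(H)/b}$. By Markov's inequality, each statement in (b) fails with probability at most $e^{-K/b}$.

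For (c), the $n-B\ge7n/8$ rankings are independent and uniform, whichever profiles are used. The count in question is thus binomial with mean $m\ge\frac78n|H|/|N_f|$. By the Chernoff bound, it falls below $\frac67m-K$ with probability at most $e^{-2K/7}$.

There are $O(s^3)$ statements in all, and $b$ and $\gamma$ are absolute constants. A union bound finishes the proof once $K_0$ is large enough. \qed

\end{document}
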